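\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\wide}{\mathsf{wide}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kP}{\mathcal{P}}
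\newcommand{\kT}{\mathcal{T}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\kY}{\mathcal{Y}}
\newcommand{\kZ}{\mathcal{Z}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The dual braid monoid of an infinite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual braid monoid of a Coxeter group has been expected to embed into the
dual Artin group, even when the noncrossing partitions do not form a lattice.
We disprove this. For a simply laced Coxeter group of rank ten, the dual braid
monoid is not cancellative, and its image in the dual Artin group cannot be
defined by relations of bounded length. For almost every simply laced diagram,
cancellativity fails for all Coxeter elements. In the opposite direction, we
prove that the embedding holds for every affine Coxeter group and every Coxeter
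element. Both results come from the study of perpendicular categories in tame
hereditary categories.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Paris \cite{Paris} states that every Artin monoid embeds into its
Artin group. The works of Birman, Ko and Lee \cite{BKL} and of Bessis
\cite{Bessis} attach a second monoid to a Coxeter group $W$ with a Coxeter
element $c$. This is the \emph{dual braid monoid} $M(W,c)$, built from the poset
$[1,c]$ of noncrossing partitions. The group $G(W,c)$ with the same presentation
is the \emph{dual Artin group}. We ask whether the analogue of Paris' theorem is
true for the map $M(W,c)\to G(W,c)$.

If $[1,c]$ is a lattice, Garside theory gives a positive answer. This covers
finite Coxeter groups \cite{Bessis}, universal Coxeter groups \cite{BessisFree},
groups of rank three \cite{DPS} and some affine groups
\cite{DigneA,DigneC,McC}. However, Digne \cite{DigneA} and McCammond \cite{McC}
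found that the lattice property fails for most Coxeter elements of type
$\widetilde A_n$, and in types $\widetilde B_n$, $\widetilde D_n$,
$\widetilde E_n$, $\widetilde F_4$. In these cases McCammond and Sulway \cite{MS}
embedded the group $G(W,c)$ into a Garside group. For arbitrary $W$ it has
remained expected that $G(W,c)$ is the group of fractions of $M(W,c)$; see the
introduction of the recent paper of Gobet \cite{Gobet}.

Our use of perpendicular categories was suggested by the work of Burban and
Schiffmann \cite{BS}. They showed that a
perpendicular category of a hereditary category gives a subalgebra of the
Drinfeld double of its Hall algebra. They then analysed the double attached to a
weighted projective line through two kinds of pieces: a perpendicular category
equivalent to $\Coh(\PP^1)$, and the tubes at the weighted points. Similar pieces
appear in our study of the dual braid monoid, which is an invariant of a hereditary
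category by \cite{IT,IS,HK}. The copy of $\Coh(\PP^1)$ depends on a choice at
each weighted point, and our counterexample can be read as comparing these choices.

We obtain the following results. First, we prove that $M(W,c)$ embeds into
$G(W,c)$ for every \emph{affine} Coxeter group and every Coxeter element
(Theorem \ref{T:affine}). We know of no earlier proof in the cases where $[1,c]$
is not a lattice.

Next, we show that the general expectation is \emph{false}. Take the Coxeter
diagram formed by an octagon with two further vertices attached at opposite
corners, and a bipartite Coxeter element. We construct two words of length six
which are equal in $G(W,c)$ and distinct in $M(W,c)$. Thus $M(W,c)$ is not
cancellative and embeds into no group. Moreover, no set of additional relations
of bounded length defines the image of $M(W,c)$ in $G(W,c)$ (Theorem
\ref{T:main}).

Finally, the failure passes to larger Coxeter groups. We deduce that, for almost
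every simply laced diagram, the monoid $M(W,c)$ is non-cancellative for
\emph{all} Coxeter elements $c$ (Corollary \ref{C:generic}).

Two further ideas are borrowed. The expression of a translation through
commuting contributions of the tubes, formula \eqref{E:pij} below, is close to
the factored translations of \cite{MS}. The invariants $\kW(g)$ and $U(g)$, by
which we detect the first letter of a word, are modelled on the descent sets that
Brav and Thomas \cite{BT} and Licata and Queffelec \cite{LQ} read off from
categorical braid group actions. The isomorphism between $G(W,c)$ and the usual
Artin group is a separate problem, studied for instance in \cite{PS,DPS,OBrien}.
Nothing below depends on it.

\medskip
\noindent\emph{Notation}. Algebras and modules are finite dimensional over a
finite field. Subcategories are full, and objects are considered up to
isomorphism. The class of $X$ in the Grothendieck group is $\ol X$. The Euler
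form is $\langle-,-\rangle$ and its symmetrization is $(-,-)$.

\section{Hereditary categories and their dual braid monoids}

Let $(W,S)$ be a Coxeter system of finite rank $n$, and let $c$ be the product of
the elements of $S$ in some order. A factorization of $w\in W$ into reflections
is \emph{reduced} if it has the least possible number of factors. We write
$u\le w$ if a reduced factorization of $u$ is an initial segment of a reduced
factorization of $w$. The defining factorization of $c$ is reduced.

\begin{definition}
The monoid $M(W,c)$ has one generator for each reflection $t\le c$. Its relations
are $t_1\cdots t_r=t'_1\cdots t'_r$, whenever both sides are reduced
factorizations of the same element $u\le c$. The group $G(W,c)$ has the same
presentation. The generators are called \emph{atoms}, and a \emph{word} is a
finite sequence of atoms.
\end{definition}

The relations preserve length. There is an obvious homomorphism $G(W,c)\to W$, so
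distinct atoms remain distinct in $G(W,c)$. The next lemma is standard.

\begin{lemma}\label{L:Ore}
The map $M(W,c)\to G(W,c)$ is injective if and only if $M(W,c)$ is cancellative.
In that case $G(W,c)$ is the group of fractions of $M(W,c)$.
\end{lemma}

\begin{proof}
Let $\mathbf c\in M(W,c)$ be given by any reduced factorization of $c$. For an
atom $t$ we have $\mathbf c=t\mathbf u=\mathbf u t'$, where $\mathbf u$ is given
by a reduced factorization of $tc$ and $t'=c^{-1}tc$. Hence
$t\mathbf c=\mathbf c t'$. It follows by induction that every element of length
$l$ is a left divisor of $\mathbf c^{\,l}$. So any two elements have a common
right multiple. By Ore's theorem, a cancellative monoid with this property embeds
into its universal group, which is its group of fractions. The converse is clear.
\end{proof}

Now let $\kA$ be the module category of a hereditary algebra with $n$ simple
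modules. For a class $\kC$ of objects, the \emph{perpendicular categories}
\cite{GLperp} are
\begin{align*}
\kC^\perp&=\{X \mid \Hom(C,X)=0=\Ext^1(C,X)\text{ for all }C\in\kC\},\\
\lp\kC&=\{X \mid \Hom(X,C)=0=\Ext^1(X,C)\text{ for all }C\in\kC\}.
\end{align*}
They are \emph{wide}, that is, closed under kernels, cokernels and extensions. We
write $\wide(\kC)$ for the smallest wide subcategory containing $\kC$.

An object is \emph{exceptional} if it is indecomposable and has no
self-extensions. A sequence $(X_1,\dots,X_r)$ of exceptional objects is
\emph{exceptional} if $X_j\in\lp X_i$ for $j>i$. We then call
$\wide(X_1,\dots,X_r)$ an \emph{exceptional subcategory of rank} $r$; the case
$r=0$ is allowed.

An exceptional object $X$ defines a reflection $s_X$ of $K_0(\kA)$. Order the
simple objects into an exceptional sequence $(S_1,\dots,S_n)$. The $s_{S_i}$
generate a Coxeter group $W$, with Coxeter element $c=s_{S_1}\cdots s_{S_n}$. We
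use the following results of Crawley-Boevey \cite{CB}, Ringel \cite{Ringel},
Igusa--Schiffler \cite{IS} and Hubery--Krause \cite{HK}.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item An exceptional object is determined by its class.
\item An exceptional subcategory $\kE$ of rank $r$ is equivalent to the module
category of a hereditary algebra with $r$ simple modules. The categories
$\kE^\perp$ and $\lp\kE$ are exceptional of rank $n-r$, each of them generates
$\kA$ together with $\kE$, and $\kE=\lp(\kE^\perp)$.
\item Two exceptional sequences generating the same subcategory are connected by
mutations $(X,Y)\leftrightarrow(L_XY,X)$ of adjacent terms. Here
$\ol{L_XY}=\pm s_X(\ol Y)$.
\item The map $X\mapsto s_X$ identifies exceptional sequences with reduced
factorizations of elements $u\le c$. Two sequences give the same $u$ if and only
if they generate the same subcategory.
\end{enumerate}
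\end{theorem}

We therefore write $M(\kA)$ and $G(\kA)$ for $M(W,c)$ and $G(W,c)$, and identify
atoms with exceptional objects. By parts (3) and (4), all defining relations
follow from the quadratic ones
\begin{equation}\label{E:quadratic}
X\cdot Y=L_XY\cdot X\qquad\text{for exceptional sequences }(X,Y).
\end{equation}
In particular, $X$ and $Y$ commute if $X\in\lp Y$ and $Y\in\lp X$.

An exceptional subcategory $\kE$ defines an element $[\kE]\in M(\kA)$, the
product of any exceptional sequence generating it. For exceptional subcategories
$\kU\subset\kV$ put $\kV\ominus\kU=\kV\cap\lp\kU$. Part (2), applied in $\kV$,
gives
\begin{equation}\label{E:split}
[\kV]=[\kU]\,[\kV\ominus\kU]=[\kV\cap\kU^\perp]\,[\kU].
\end{equation}

\section{Perpendicular categories and dual braid monoids}

We begin with the counterpart of \cite[Theorem 3.3]{BS}.

\begin{proposition}\label{P:embed}
For an exceptional subcategory $\kE\subset\kA$, the map $M(\kE)\to M(\kA)$ is
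injective.
\end{proposition}

\begin{proof}
The two sides of a defining relation generate the same subcategory. If one side
consists of objects of $\kE$, then so does the other, and the relation is a
defining relation of $M(\kE)$.
\end{proof}

\begin{lemma}\label{L:conj}
Let $\kE$ be an exceptional subcategory and $X$ an exceptional object. The
following elements of $G(\kA)$ are atoms belonging to $\wide(\kE,X)$:
\begin{enumerate}
\item $[\kE]X[\kE]^{-1}$, if $X\in\lp\kE$ or $X\in\kE$;
\item $[\kE]^{-1}X[\kE]$, if $X\in\kE^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\in\lp\kE$, then $\kV=\wide(\kE,X)$ is exceptional. By \eqref{E:split} we
have $[\kE]X=[\kV\cap\kE^\perp][\kE]$, and $\kV\cap\kE^\perp$ has rank one. Part
(2) is dual. If $X\in\kE$, then $[\kE]=[\kE\cap X^\perp]X$, and we apply the
first case to $\kE\cap X^\perp$.
\end{proof}

The class of such an atom can be computed in $W$: if $gXg^{-1}$ is an atom, then
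its class is $\pm g(\ol X)$.

Next we attach a wide subcategory to each element of $M(\kA)$. Wide subcategories
of $\kA$ correspond bijectively to thick subcategories of $D^b(\kA)$
\cite{Bruening}, and we use the same letter for both. Let $\kE$ be exceptional.
Every $Z\in D^b(\kA)$ lies in a functorial triangle
\[
\pi_\kE Z\longrightarrow Z\longrightarrow E\longrightarrow \pi_\kE Z[1],
\qquad \pi_\kE Z\in\lp\kE,\quad E\in\kE.
\]
The functor $\pi_\kE$ is exact, has kernel $\kE$, and is the identity on
$\lp\kE$. Suppose that $\kF\subset\lp\kE$ is exceptional. Then $\pi_\kF\pi_\kE Z$
lies in $\lp\kE\cap\lp\kF$, and the cone of its map to $Z$ lies in
$\wide(\kE,\kF)$. Hence $\pi_\kF\pi_\kE Z\cong\pi_{\wide(\kE,\kF)}Z$. This shows
that the following definition does not depend on the word chosen.

\begin{definition}
For $g=X_1\cdots X_l\in M(\kA)$, let $\kW(g)$ be the kernel of the functor
$\pi_{X_l}\cdots\pi_{X_1}$, where $\pi_X=\pi_{\wide(X)}$. In particular
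$\kW(1)=0$.
\end{definition}

If $g=[\kE]h$, then $\kW(g)=\pi_\kE^{-1}\kW(h)$. In other words,
\begin{equation}\label{E:W}
\kW(g)=\wide\bigl(\kE,\ \kW(h)\cap\lp\kE\bigr),\qquad
\kW(g)\cap\lp\kE=\kW(h)\cap\lp\kE.
\end{equation}

\begin{definition}
An \emph{apex} of a wide subcategory $\kW$ is a non-zero exceptional subcategory
$\kZ\subset\kW$ such that $\wide(\kU,\kZ)$ is exceptional for every exceptional
subcategory $\kU\subset\kW$.
\end{definition}

\begin{theorem}\label{T:criterion}
Assume that $\kW(g)$ has an apex for every $g\ne1$ in $M(\kA)$. Then for every
$g$ and every exceptional subcategory $\kU\subset\kW(g)$ there is exactly one
$h\in M(\kA)$ with $g=[\kU]h$. In particular, $M(\kA)$ is left cancellative.
\end{theorem}

\begin{proof}
We use induction on the length of $g$. The cases $g=1$ and $\kU=0$ are trivial.
Let $\kZ$ be an apex of $\kW(g)$. A \emph{splitting} of $g$ is a pair $(\kU,h)$
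with $\kU\neq0$ exceptional and $g=[\kU]h$. Given a splitting, put
$\kV=\wide(\kU,\kZ)$. By \eqref{E:W}, $\kV$ is an exceptional subcategory of
$\kW(g)$ and $\kV\ominus\kU\subset\kW(h)$. By induction,
$h=[\kV\ominus\kU]h'$ for a unique $h'$. Set
\[
\Phi(\kU,h)=[\kV\ominus\kZ]\,h'.
\]
Then $g=[\kV]h'=[\kZ]\,\Phi(\kU,h)$.

We claim that $\Phi$ is constant. Say that a splitting $(\kU_1,h_1)$
\emph{refines} $(\kU,h)$ if $\kU_1\subset\kU$ and $h_1=[\kU\ominus\kU_1]h$. In
this situation put $\kV_1=\wide(\kU_1,\kZ)$. Then
\[
h_1=[\kV\ominus\kU_1]\,h'=[\kV_1\ominus\kU_1]\,[\kV\ominus\kV_1]\,h'.
\]
By uniqueness, $h_1'=[\kV\ominus\kV_1]h'$. Therefore
\[
\Phi(\kU_1,h_1)=[\kV_1\ominus\kZ]\,[\kV\ominus\kV_1]\,h'=\Phi(\kU,h).
\]
A word $X_1\cdots X_l$ representing $g$ gives the splitting
$(\wide(X_1),X_2\cdots X_l)$, and every splitting is refined by one of this form.
A defining relation which does not involve the first letter leaves this splitting
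unchanged. If it does involve the first letter, the old and the new splitting
refine a common one. So $\Phi$ takes a single value $g_0$, and $g=[\kZ]g_0$.

Now let $0\neq\kU\subset\kW(g)$ be exceptional, and put $\kV=\wide(\kU,\kZ)$.
Since $\kV\ominus\kZ\subset\kW(g_0)$, induction gives a unique $g_1$ with
$g_0=[\kV\ominus\kZ]g_1$. Hence $g=[\kU][\kV\ominus\kU]g_1$. If $g=[\kU]h$, then
$[\kV\ominus\kZ]h'=\Phi(\kU,h)=g_0$. Thus $h'=g_1$ and $h=[\kV\ominus\kU]g_1$.

Finally, if $Xh_1=Xh_2=g$ for an atom $X$, then $X\in\kW(g)$, and so $h_1=h_2$.
\end{proof}

\section{Dual braid monoid of an affine Coxeter group}

Every irreducible affine Coxeter system, with any Coxeter element, comes from a
connected tame hereditary algebra over a finite field \cite{DR,HK}. In this
section $\kA$ is the module category of such an algebra. We list the facts that
we need. The first one is taken from \cite{DR}, and the others are well-known
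consequences.

\medskip
\noindent 1. The regular modules form a wide subcategory, which is the direct sum
of uniserial categories called \emph{tubes}. There are no morphisms or extensions
between different tubes. The quadratic form on $K_0(\kA)$ is positive
semi-definite, with radical spanned by one vector $\delta$. An indecomposable $X$
is regular if and only if $\langle X,\delta\rangle=0$, and
$\langle \delta,X\rangle=-\langle X,\delta\rangle$. In a tube of rank $r$, an
indecomposable of regular length $r$ has self-extensions, and its class is a
positive multiple of $\delta$. We call such an object a \emph{full cycle}.

\medskip
\noindent 2. A wide subcategory with finitely many indecomposables is
exceptional. Indeed, a loop or an oriented cycle in its $\Ext$-quiver would give
uniserial objects of arbitrary length, because $\kA$ is hereditary. So its simple
objects can be ordered into an exceptional sequence.

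\medskip
\noindent 3. If $X$ is indecomposable and not regular, then $X$ is exceptional
and $\lp X$ has finitely many indecomposables. Indeed, $\delta$ does not lie in
the span of $K_0(\lp X)$, so the quadratic form of $\lp X$ is positive definite.

\medskip
\noindent 4. For a wide subcategory $\kV$ of a tube of rank $r$, the following
are equivalent: $\kV$ contains no full cycle; $\kV$ has finitely many
indecomposables; $\kV$ is exceptional. Indeed, an indecomposable of regular
length greater than $r$ has an endomorphism whose kernel is a full cycle. With
item 2, this gives the implications from left to right. Conversely, a tube has
only finitely many objects whose endomorphism ring is a division ring. So an
exceptional subcategory of a tube is of finite representation type, and all its
indecomposables are exceptional.

\medskip
\noindent 5. Let $N$ be a full cycle in a tube $\kT$. Then $\lp N$ consists of
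regular modules, by item 1. Moreover, $\lp N\cap\kT$ contains no full cycle,
since every full cycle in $\kT$ has a non-zero map to $N$.

\begin{lemma}\label{L:tame}
For every $g\in M(\kA)$, one of the following holds.
\begin{enumerate}
\item[(a)] $\kW(g)$ is exceptional.
\item[(b)] $\kW(g)$ consists of regular modules, and its intersection with some
tube is non-zero and exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length, the case $g=1$ being clear. Let $g=Xh$ with $X$
an atom, and put $\kY=\kW(h)\cap\lp X$. Then $\kW(g)=\wide(X,\kY)$ by
\eqref{E:W}. If $\kY$ is exceptional, then so is $\kW(g)$. So assume that $\kY$
is not exceptional. By items 2 and 3, the module $X$ lies in a tube $\kT$.

Suppose that $h$ satisfies (b), with a tube $\kT'$. Then $\kW(g)$ consists of
regular modules. If $\kT'\ne\kT$, then $\kW(g)\cap\kT'=\kW(h)\cap\kT'$. If
$\kT'=\kT$, then $\kY\cap\kT$ is exceptional by item 4, and so is
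$\kW(g)\cap\kT=\wide(X,\kY\cap\kT)$. In both cases $g$ satisfies (b).

Suppose that $h$ satisfies (a). Write $\kW(h)=\lp\kE$ with $\kE$ exceptional.
Then $\kY=\lp\kE'$, where $\kE'=\wide(\kE,X)$. Since $\kY$ is not exceptional,
neither is $\kE'$. By items 2 and 3, all objects of $\kE'$ are regular. In each
tube other than $\kT$ the categories $\kE'$ and $\kE$ agree. Hence $\kE'\cap\kT$
is not exceptional, and it contains a full cycle $N$. Now $\kY\subset\lp N$. By
items 4 and 5, $\kY$ consists of regular modules and $\kY\cap\kT$ is exceptional.
Therefore $g$ satisfies (b), with the tube $\kT$.
\end{proof}

\begin{theorem}\label{T:affine}
Let $W$ be an irreducible affine Coxeter group and $c$ any Coxeter element. Then
$M(W,c)$ embeds into $G(W,c)$, which is its group of fractions.
\end{theorem}

\begin{proof}
Let $g\neq1$, so that $\kW(g)\neq0$. In case (a) of Lemma \ref{L:tame}, the
category $\kW(g)$ is its own apex. In case (b), let $\kZ=\kW(g)\cap\kT$ be
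non-zero and exceptional. For an exceptional $\kU\subset\kW(g)$, the category
$\wide(\kU,\kZ)$ is the direct sum of $\kZ$ and the parts of $\kU$ in the other
tubes. It is exceptional, so $\kZ$ is an apex.

By Theorem \ref{T:criterion}, $M(\kA)$ is left cancellative. The duality over the
base field reverses exceptional sequences. It identifies the opposite of $M(\kA)$
with the monoid of the opposite algebra, which is again tame. Hence $M(\kA)$ is
also right cancellative, and Lemma \ref{L:Ore} applies.
\end{proof}

\section{Dual braid monoid of a wild quiver: Part I}\label{S:I}

In this section we construct a family of identities in the group $G(\kA)$, where
$\kA=\Rep(Q)$ and $Q$ is the quiver
\[
\xymatrix@R=4mm@C=9mm{
 & & 1 & 2 \ar[l]\ar[r] & 3 & & \\
 y_0 & 0 \ar[l]\ar[ru]\ar[rd] & & & & 4 \ar[lu]\ar[ld]\ar[r] & y_2\\
 & & 7 & 6 \ar[l]\ar[r] & 5 & &
}
\]
The vertices of the octagon are taken modulo $8$. The Coxeter group $W$ is simply
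laced, and
\[
c=s_0s_2s_4s_6\cdot s_1s_3s_5s_7\cdot s_{y_0}s_{y_2}.
\]
We write dimension vectors as $(d_0,\dots,d_7\mid d_{y_0},d_{y_2})$. The Euler
form is $\langle d,d'\rangle=\sum_v d_vd'_v-\sum_{v\to w}d_vd'_w$. Let $\alpha_v$
be the simple root at $v$, and put $\delta=\alpha_0+\dots+\alpha_7$.

\subsection{The tubes and their perpendicular categories}

Let $\kA_0\subset\kA$ consist of the representations supported on the octagon.
For $k\in\ZZ/4$, let $E_k$ and $F_k$ be the indecomposable representations with
\[
\ol{E_k}=\alpha_{-2k}+\alpha_{-2k+1},\qquad
\ol{F_k}=\alpha_{2k}+\alpha_{2k-1}.
\]
They are the simple objects of the two tubes of rank four in $\kA_0$. From now on
the indices $i,j$ lie in $\{0,2\}$. Let $Y_i$ be the simple representation at
$y_i$. It is projective, so $Y_i\in\lp\kA_0$.

There are no non-zero morphisms between distinct members of the list
$E_k,F_k,Y_i$. The Euler form then shows that the only non-zero extension groups
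between them are the one-dimensional spaces
\begin{equation}\label{E:ext}
\Ext^1(E_k,E_{k+1}),\quad \Ext^1(F_k,F_{k+1}),\quad
\Ext^1(E_i,Y_i),\quad \Ext^1(F_i,Y_i).
\end{equation}
In particular, all $E_k$ commute with all $F_l$ in $M(\kA)$. Consider the
exceptional subcategories
\begin{gather*}
\kE_i=\wide(E_{i-1},E_i,E_{i+1}),\qquad
\kF_j=\wide(F_{j-1},F_j,F_{j+1}),\\
\kP_{ij}=\kA_0\cap\kE_i^\perp\cap\kF_j^\perp .
\end{gather*}
An object of $\kA_0$ lies in $E_k^\perp$ if and only if the arrow $-2k\to-2k-1$
acts invertibly. It lies in $F_k^\perp$ if and only if the arrow $2k\to2k+1$ acts
invertibly. Both statements follow from the projective resolutions of $E_k$ and
$F_k$ in $\kA_0$. So $\kP_{ij}$ is defined by inverting six of the eight arrows,
and it is equivalent to the category of representations of the Kronecker quiver.
The classes of the simple objects, in the order of an exceptional sequence, are
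\begin{align*}
\text{for }\kP_{00}:&\quad \alpha_4,\ \ \delta-\alpha_4;\\
\text{for }\kP_{02}:&\quad
\gamma_1=\alpha_4+\alpha_5+\alpha_6+\alpha_7+\alpha_0,\ \
\gamma_2=\alpha_1+\alpha_2+\alpha_3.
\end{align*}

\begin{remark}
The category $\kA_0$ is derived equivalent to $\Coh(\XX)$, where $\XX$ is the
weighted projective line of type $(4,4)$ \cite{GL}. Under this equivalence the
$\kP_{ij}$ correspond to four of the copies of $\Coh(\PP^1)$ obtained by
reduction of weights, as in \cite[Section 4]{BS}.
\end{remark}

Put $c_0=[\kA_0]$ and $p_{ij}=[\kP_{ij}]$, and
\begin{align*}
e_i&=E_{i-1}E_iE_{i+1}, & e&=E_1E_3=E_3E_1,\\
f_j&=F_{j-1}F_jF_{j+1}, & f&=F_1F_3=F_3F_1.
\end{align*}
By \eqref{E:split}, we have in $G(\kA)$
\begin{equation}\label{E:pij}
p_{ij}=c_0\,e_i^{-1}f_j^{-1}.
\end{equation}

\subsection{The identities}

Define elements of $G(\kA)$ by
\begin{gather*}
\eta_i=F_i^{-1}E_i\,Y_i\,E_i^{-1}F_i,\qquad
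\zeta_i=f_i\,\eta_i\,f_i^{-1},\qquad
z_i=p_{ii}\,\zeta_i\,p_{ii}^{-1},\\
a_i=c_0\,e^{-1}e_i\,c_0^{-1},\qquad
b_i=f_i\,f^{-1}.
\end{gather*}

\begin{lemma}\label{L:atoms}
The elements $a_i$, $z_i$, $\zeta_i$, $b_i$ are atoms. Their classes are
\begin{align*}
\ol{a_0}&=(0,0,0,0,1,1,1,1\mid0,0), & \ol{a_2}&=(1,1,1,1,0,0,0,0\mid0,0),\\
\ol{z_0}&=(2,2,1,0,1,1,1,1\mid1,0), & \ol{z_2}&=(1,1,1,1,2,2,1,0\mid0,1),\\
\ol{\zeta_0}&=(2,2,1,0,0,1,1,1\mid1,0), &
\ol{\zeta_2}&=(0,1,1,1,2,2,1,0\mid0,1),\\
\ol{b_0}&=(1,0,0,0,0,1,1,1\mid0,0), & \ol{b_2}&=(0,1,1,1,1,0,0,0\mid0,0).
\end{align*}
\end{lemma}

\begin{proof}
We use Lemma \ref{L:conj} throughout. The element
$b_i=F_{i-1}F_iF_{i-1}^{-1}$ is an atom of class $\ol{F_{i-1}}+\ol{F_i}$.
Similarly, $e^{-1}e_i=E_{i+1}^{-1}E_iE_{i+1}$ is an atom in $\kA_0$, of class
$\ol{E_i}+\ol{E_{i+1}}$. Its conjugate $a_i$ is therefore an atom. The image of
$c_0$ in $W$ sends $\ol{E_k}$ to $\ol{E_{k+1}}$, so
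$\ol{a_i}=\ol{E_{i+1}}+\ol{E_{i+2}}$.

Let $F'=F_iF_{i+1}F_i^{-1}$, an atom of class $\ol{F_i}+\ol{F_{i+1}}$. The
sequence $(F_{i-1},F',F_i)$ is a mutation of $(F_{i-1},F_i,F_{i+1})$. Hence
$(F_{i-1},F',E_i)$ is an exceptional sequence. It generates a subcategory
$\kG\subset\wide(\kE_i,\kF_i)$ with $[\kG]=f_iF_i^{-1}E_i$. Since
$Y_i\in\lp\kA_0$, the element $\zeta_i=[\kG]Y_i[\kG]^{-1}$ is an atom lying in
$\wide(\kG,Y_i)$. By \eqref{E:ext}, its class is
\[
s_{F_{i-1}}s_{F'}s_{E_i}(\ol{Y_i})
=\ol{Y_i}+\ol{E_i}+\ol{F_{i-1}}+\ol{F_i}+\ol{F_{i+1}}.
\]

Both $\kG$ and $Y_i$ lie in $\lp\kP_{ii}$. So $\zeta_i\in\lp\kP_{ii}$, and $z_i$
is an atom. We have $(\delta-\alpha_4,\ol{\zeta_0})=0$ and
$(\alpha_4,\ol{\zeta_0})=-1$, which gives $\ol{z_0}=\ol{\zeta_0}+\alpha_4$. The
rotation of $Q$ by a half turn exchanges the indices $0$ and $2$, and yields
$\ol{z_2}$.
\end{proof}

\begin{proposition}\label{P:identity}
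For every $m\ge1$, the following equality holds in $G(\kA)$:
\begin{equation}\label{E:identity}
a_0\,z_0^m\,p_{02}\,\zeta_2^m\,b_2=a_2\,z_2^m\,p_{20}\,\zeta_0^m\,b_0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:pij} we have $z_i=c_0e_i^{-1}\eta_ie_ic_0^{-1}$. Hence
\begin{align*}
a_i\,z_i^m\,p_{ij}\,\zeta_j^m\,b_j
&=(c_0e^{-1}e_ic_0^{-1})(c_0e_i^{-1}\eta_i^me_ic_0^{-1})
(c_0e_i^{-1}f_j^{-1})(f_j\eta_j^mf_j^{-1})(f_jf^{-1})\\
&=c_0\,e^{-1}\,\eta_i^m\,\eta_j^m\,f^{-1}.
\end{align*}
By \eqref{E:ext}, each of $E_0,F_0,Y_0$ commutes with each of $E_2,F_2,Y_2$. So
$\eta_0$ commutes with $\eta_2$.
\end{proof}

Since $\kP_{ij}$ has rank two, both sides of \eqref{E:identity} are represented
by words of length $2m+4$.

\section{Dual braid monoid of a wild quiver: Part II}

We keep the notation of Section \ref{S:I}. Our aim is to show that
\eqref{E:identity} does not follow from short relations.

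\subsection{The first letter of a word}

The invariant $\kW(g)$ was defined on the monoid. We need a linear version of it
which is defined on the group, and we obtain one from the Burau representation.

Let $V=K_0(\kA)\otimes\QQ$ and $\Lambda=V[x,x^{-1}]$. For $u,v\in V$ put
\[
H(u,v)=\langle u,v\rangle+x\langle v,u\rangle.
\]
Extend $H$ to $\Lambda$, linearly in the second argument and semilinearly in the
first, with respect to the involution $x^*=x^{-1}$. Then $H(u,v)=xH(v,u)^*$. For
an atom $X$ of class $\beta$ we have $H(\beta,\beta)=1+x$. Define
\[
T_X(v)=v-H(\beta,v)\beta,\qquad\text{so that}\qquad
T_X^{-1}(v)=v-x^{-1}H(\beta,v)\beta.
\]
The map $T_X$ preserves $H$, because
\[
H(T_Xu,T_Xv)-H(u,v)=H(\beta,u)^*H(\beta,v)\bigl(-x-1+(1+x)\bigr)=0.
\]
If $(X,Y)$ is an exceptional sequence, then $\langle\ol Y,\ol X\rangle=0$, and so
$T_X(\ol Y)=s_X(\ol Y)$. Hence $T_XT_YT_X^{-1}=T_{L_XY}$. By
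\eqref{E:quadratic}, the group $G(\kA)$ acts on $\Lambda$.

Put $\Lambda_-=x^{-1}V[x^{-1}]$. For $g\in G(\kA)$ define
\[
U(g)=\{v\in V\mid g^{-1}v\in\Lambda_-\}.
\]
Let $G^+\subset G(\kA)$ be the submonoid generated by the atoms.

\begin{lemma}\label{L:U}
We have $U(1)=0$. For an atom $X$ and $g\in G^+$,
\[
U(Xg)=\QQ\ol X\oplus\{v\in U(g)\mid\langle v,\ol X\rangle=0\}.
\]
In particular, the class of the first letter of any word representing $g$ lies in
$U(g)$.
\end{lemma}

\begin{proof}
The formula for $T_X^{-1}$ shows that it maps $\Lambda_-$ into itself. Hence so
does $g^{-1}$. The same formula gives
\[
T_X^{-1}(v)\equiv v-\langle v,\ol X\rangle\ol X \pmod{\Lambda_-}
\qquad\text{for }v\in V.
\]
So $v\in U(Xg)$ if and only if $v-\langle v,\ol X\rangle\ol X\in U(g)$. Since
$\langle\ol X,\ol X\rangle=1$, this is the assertion.
\end{proof}

\subsection{The main theorem}

Abbreviate $a=a_0$, $z=z_0$, $\zeta=\zeta_2$, $b=b_2$ and $\kP=\kP_{02}$. From
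Lemma \ref{L:atoms} we compute
\begin{equation}\label{E:values}
\begin{gathered}
\langle\ol z,\ol a\rangle=-1,\qquad \langle\ol b,\ol\zeta\rangle=-1,\qquad
(\ol z,\delta)=-1,\\
\langle\gamma_1,\ol z\rangle=-1,\quad \langle\gamma_2,\ol z\rangle=1,\qquad
\langle\ol\zeta,\gamma_1\rangle=1,\quad \langle\ol\zeta,\gamma_2\rangle=-1.
\end{gathered}
\end{equation}
The exceptional objects $t$ of $\kP$ have the classes $l_1\gamma_1+l_2\gamma_2$
with $l_1,l_2\geq0$ and $l_1-l_2=\pm1$. So each of them satisfies
\begin{equation}\label{E:nonzero}
\langle\ol t,\ol z\rangle\ne0,\qquad\langle\ol\zeta,\ol t\rangle\ne0.
\end{equation}
The classes listed are exactly the non-negative integral vectors $v$ in
$\QQ\gamma_1+\QQ\gamma_2$ with $\langle v,v\rangle=1$. By Theorem
\ref{T:known}(1), every atom with class in this plane belongs to $\kP$.

\begin{lemma}\label{L:rigid}
Let $m\geq1$.
\begin{enumerate}
\item Each of the elements $az^m$ and $\zeta^mb$ of $G^+$ is represented by only
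one word.
\item The words representing $z^m\,[\kP]\,\zeta^m$ in $G^+$ are the words
$z^m\,t\,t'\,\zeta^m$, where $(t,t')$ is an exceptional sequence generating $\kP$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we determine the first letter by Lemma \ref{L:U}, cancel it in the
group, and repeat.

For (1), Lemma \ref{L:U} and \eqref{E:values} give, for all $l\geq1$,
\[
U(z^l)=\QQ\ol z,\qquad U(az^l)=\QQ\ol a,\qquad U(b)=\QQ\ol b,\qquad
U(\zeta^lb)=\QQ\ol\zeta.
\]
Each of these lines contains the class of only one atom.

For (2), let $(t,t')$ be any exceptional sequence generating $\kP$. Using
\eqref{E:values}, \eqref{E:nonzero} and $\delta=\gamma_1+\gamma_2$, we obtain for
all $l\ge1$
\begin{align*}
U(\zeta^l)&=\QQ\ol\zeta, & U(t'\zeta^m)&=\QQ\ol{t'},\\
U([\kP]\zeta^m)&=\QQ\gamma_1+\QQ\gamma_2, &
U(z^l[\kP]\zeta^m)&=\QQ\ol z+\QQ\delta.
\end{align*}
Suppose that $\lambda\ol z+\mu\delta$ is the class of an atom. Its coordinates at
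$y_0$ and at the vertex $3$ are $\lambda$ and $\mu$, so these are non-negative
integers. Its quadratic form equals $\lambda(\lambda-\mu)$, and this must be $1$.
Hence $\lambda=1$ and $\mu=0$.

So a word representing $z^m[\kP]\zeta^m$ begins with $z^m$. Its next letter is an
atom $t\in\kP$. Write $[\kP]=tt'$ by \eqref{E:split}. The rest of the word
represents $t'\zeta^m$, and is therefore the word $t'\zeta^m$.
\end{proof}

Let $\Omega_m$ be the set of all words $a\,z^m\,t\,t'\,\zeta^m\,b$, where
$(t,t')$ is an exceptional sequence generating $\kP$.

\begin{theorem}\label{T:main}
Let $W$ and $c$ be the Coxeter group and the Coxeter element of the quiver $Q$.
\begin{enumerate}
\item The elements
\[
a_0\,z_0\,p_{02}\,\zeta_2\,b_2\qquad\text{and}\qquad
a_2\,z_2\,p_{20}\,\zeta_0\,b_0
\]
of $M(W,c)$ are distinct, and have the same image in $G(W,c)$. Thus $M(W,c)$ is
not cancellative and does not embed into any group.
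\item The image $G^+$ of $M(W,c)$ in $G(W,c)$ has no presentation, with the atoms
as generators, in which the relations have bounded length.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a word in $\Omega_m$. Replace a block of at most $m+1$ consecutive letters
by any word with the same image in $G(W,c)$. The block is contained in one of
$az^m$, $z^mtt'\zeta^m$ and $\zeta^mb$. By Lemma \ref{L:rigid}, the new word lies
again in $\Omega_m$.

The left-hand side of \eqref{E:identity} is given by a word in $\Omega_m$. The
right-hand side is given by a word beginning with $a_2\neq a_0$, which is not in
$\Omega_m$. So \eqref{E:identity} is not a consequence of the relations of length
at most $m+1$ that hold in $G^+$. Together with Proposition \ref{P:identity},
this proves (2).

The monoid $M(W,c)$ is defined by the relations \eqref{E:quadratic}, which have
length two. The case $m=1$ therefore gives the first assertion of (1). The second
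follows from Lemma \ref{L:Ore}.
\end{proof}

\subsection{Larger Coxeter groups}

By Proposition \ref{P:embed}, the monoid $M(\kA')$ is non-cancellative whenever
$\kA'$ has an exceptional subcategory equivalent to $\Rep(Q)$. For example, we
may replace the arrows of $Q$ by directed paths of arbitrary positive lengths.
The category perpendicular to the simple objects at the new vertices is then
$\Rep(Q)$. The next statement also covers groups which are not crystallographic.

\begin{corollary}\label{C:parabolic}
Let $(W,S)$ be a Coxeter system of finite rank with a Coxeter element $c$. Assume
that the diagram induced on some $J\subset S$ is the underlying graph of $Q$, and
that each source of $Q$ precedes its neighbours in $Q$ in the word defining $c$.
Then $M(W,c)$ is not cancellative.
\end{corollary}

\begin{proof}
Let $c_J$ be the product of the letters of $c$ that lie in $J$. It is the Coxeter
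element of $Q$, and $c_J\le c$. So there is a homomorphism $M(\kA)\to M(W,c)$,
and the two words of Theorem \ref{T:main}(1) have the same image in $G(W,c)$. By
Lemma \ref{L:Ore}, it suffices to show that $\Omega_1$ is stable under the
defining relations of $M(W,c)$.

Define a bilinear form on $\RR^S$ by $\langle\alpha_s,\alpha_s\rangle=1$ and, for
$s$ preceding $s'$ in $c$, by
\[
\langle\alpha_s,\alpha_{s'}\rangle=-2\cos(\pi/m_{ss'}),\qquad
\langle\alpha_{s'},\alpha_s\rangle=0.
\]
Its symmetrization gives the geometric representation of $W$, and its restriction
to $\RR^J$ is the Euler form of $Q$. The roots $\beta_1,\dots,\beta_n$ of a
reduced factorization of $c$ satisfy $\langle\beta_l,\beta_k\rangle=0$ for $l>k$.
Indeed, this holds for the simple roots, and it is preserved by the Hurwitz moves
$(\beta,\beta')\leftrightarrow(s_\beta\beta',\beta)$. These moves connect all
reduced factorizations of $c$ \cite{IS,BDSW}.

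Hence consecutive letters in a defining relation satisfy
$\langle\beta_{k+1},\beta_k\rangle=0$. By \eqref{E:values} and
\eqref{E:nonzero}, the only such pair of letters in a word of $\Omega_1$ is
$tt'$. A reduced factorization in $W$ of an element of $W_J$ consists of
reflections of $W_J$ \cite[Theorem 1.4]{BDSW}. So, by Theorem \ref{T:known}(4), a
relation can only replace $(t,t')$ by another exceptional sequence generating
$\kP$.
\end{proof}

\begin{corollary}\label{C:generic}
Consider the simply laced Coxeter diagrams on the vertex set $\{1,\dots,n\}$. The
proportion of those for which $M(W,c)$ is non-cancellative for every Coxeter
element $c$ tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Choose the graph uniformly at random. A ten-element subset of the vertices meets
at most $45\binom{n-2}{8}$ such subsets in two or more points. By a greedy choice
we find at least
\[
\binom{n}{10}\Big/\Bigl(45\binom{n-2}{8}\Bigr)=\frac{n(n-1)}{4050}
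\]
ten-element subsets, any two of which share at most one vertex. The graphs
induced on them are independent.

Fix an ordering of the vertices. With probability $2^{-45}$, a given subset
induces the graph of $Q$ with its vertices in the order
$0,2,4,6,1,3,5,7,y_0,y_2$. In that case Corollary \ref{C:parabolic} applies to
the Coxeter element defined by the ordering. So the probability that some Coxeter
element has a cancellative monoid is at most
\[
n!\,\bigl(1-2^{-45}\bigr)^{n(n-1)/4050},
\]
which tends to $0$.
\end{proof}

\medskip
\noindent\textbf{Summary}. Let $W$ be a Coxeter group with a Coxeter element $c$.

\medskip
\noindent 1. If $W$ is irreducible affine, then $M(W,c)$ embeds into $G(W,c)$,
whether or not $[1,c]$ is a lattice.

\medskip
\noindent 2. Attaching two vertices to the affine diagram $\widetilde A_7$ can
destroy this property. For the quiver $Q$ the embedding fails in length six, and
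the image of the monoid needs defining relations of unbounded length.

\medskip
\noindent 3. For almost every simply laced diagram the embedding fails for all
Coxeter elements.

\medskip
\noindent We have not classified the pairs $(W,c)$ with a cancellative monoid,
and we do not claim that ten is the smallest rank of a counterexample.

\end{document}
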